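\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\X}{\mathscr X}\newcommand{\Y}{\mathscr Y}
\newcommand{\W}{\mathscr W}\newcommand{\V}{\mathscr V}
\newcommand{\sS}{\mathscr S}\newcommand{\J}{\mathscr J}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}\newcommand{\fA}{\mathfrak A}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Aut}{Aut}
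\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Compactifying formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which separated pseudo-finite-type maps of noetherian formal schemes factor as an open immersion followed by a pseudoproper map. They are the maps having an atlas that is overconvergent in the sense of Monsky and Washnitzer, and their compactifications, up to domination, correspond bijectively to overconvergent structures. In particular Nagata's theorem holds for weak formal schemes. We show that every separated \'etale map is compactifiable, and so is every smooth map satisfying a vanishing condition at infinity. All smooth thickenings of a smooth surface are compactifiable exactly when the surface is proper or a modification of an affine surface. As an application, every smooth non-proper surface in positive characteristic has an overconvergent lifting to the Witt vectors.
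\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper gives a necessary and sufficient condition for a map of formal schemes to be compactifiable. The question comes from Grothendieck duality.

For a separated finite-type map of noetherian schemes, the twisted inverse image is built from a factorization into an open immersion and a proper map \cite{De}. Such a factorization exists by Nagata's theorem \cite{Nag, Con}. Alonso, Jerem\'\i as and Lipman \cite{AJL1} developed duality for pseudoproper maps of noetherian formal schemes, but they had no analogue of Nagata's theorem. Even the first step of the classical proof breaks down, since a locally closed formal subscheme need not be open in a closed one. This was shown by Conrad and Heinzer; see \cite{AJL2}, where the search for a suitable variant of compactification is suggested. Nayak \cite{Nay} worked around the difficulty. His pasting theorem defines $(-)^!$ on all composites of compactifiable maps, and this is still the setting of \cite{NS}. Neither paper decides which maps are compactifiable.

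The answer is a growth condition that was introduced for another purpose, by Monsky and Washnitzer \cite{MW} and Meredith \cite{Me}. Informally it reads as follows (Theorem~\ref{thm:main}).

\smallskip
\emph{A separated pseudo-finite-type map of noetherian formal schemes is compactifiable if and only if it has affine charts whose equations and transition functions are overconvergent. Two compactifications are dominated by a third if and only if they define the same overconvergent functions.}
\smallskip

No smoothness, flatness or quasi-projectivity is assumed, and the base is arbitrary.

We then prove that large classes of maps meet the criterion. All separated \'etale maps do (Theorem~\ref{thm:etale}). So do smooth maps for which a first cohomology group vanishes on the boundary (Theorem~\ref{thm:smooth}). This covers smooth formal schemes whose reduction is a modification of an affine scheme, or is smooth with boundary of codimension at least three. For thickenings of smooth surfaces the result is sharp, and we obtain a classification (Theorem~\ref{thm:surface}).

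Our compactifications are pseudoproper, which is what duality requires. They are usually not adic, even when the given map is. In dimension three and higher we prove only that the vanishing condition is sufficient.

\subsection{The affine line}\label{ss:line}
The mechanism can be seen on $\X=\Spf k[z][[t]]$ over $\Spf k[[t]]$. The usual compactification adds the chart $\Spf k[x][[t]]$, where $x=1/z$. For any $c\ge0$ we may instead add
\[
\Spf k[x][[s]],\qquad t=sx^c .
\]
The result $\ov\X_c$ has reduction $\mathbb P^1$, so it is pseudoproper.

Now change the coordinate to $z'=z+\sum_{m\ge1}a_m(z)t^m$. Then
\[
z'/z=1+\sum_{m\ge1}a_m(1/x)\,x^{cm+1}s^m .
\]
If $\deg a_m=O(m)$, this is a unit of $k[x][[s]]$ for large $c$, and $z$ and $z'$ define the same $\ov\X_c$. If the degrees grow faster, this happens for no $c$.

So a large $c$ makes local compactifications independent of coordinates, provided that the changes of coordinates have linear growth. They can then be glued, with Nagata's theorem supplying the underlying space. Most of our work goes into doing this in general, and into producing coordinates of linear growth.

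\[ *\qquad\qquad *\qquad\qquad * \]

The results are stated in \S2 and proved in \S\S3--6. Applications and a comparison with earlier work are in \S7.

\subsection{Conventions}\label{ss:conv}
\begin{enumerate}
\item Formal schemes are noetherian. For a formal scheme $\X$, we write $\J$ for the largest ideal of definition and the ordinary letter $X$ for the reduction $(\X,\cO_\X/\J)$. A map is separated, of pseudo-finite type or pseudoproper if its reduction is separated, of finite type or proper.
\item Smooth (\'etale) means formally smooth (\'etale) and of pseudo-finite type. Such maps need not be adic. For a smooth map the sheaf $\widehat\Omega$ of continuous differentials is locally free of finite rank \cite[\S2.6]{LNS}.
\item Throughout, $f\colon\X\to\Y$ is separated and of pseudo-finite type. A \emph{compactification} of $f$ is an open $\Y$-immersion of $\X$ into a pseudoproper $\Y$-formal scheme. One compactification \emph{dominates} another if it has a $\Y$-map to the other that is the identity on $\X$. If two compactifications dominate a third, their fibered product over it dominates both. Hence having a common dominating compactification is an equivalence relation. Its classes are called \emph{germs}.
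\item Letters such as $y,z,g$ denote finite tuples, and $\alpha$ is a multi-index.
\end{enumerate}

\section{The compactification results}

\subsection{Overconvergence}
Let $\Spf B\to\Spf A$ be of pseudo-finite type, and let $J$ be the largest ideal of definition of $B$. For $z$ in $B$ and $g$ in $J$, let $A[z;g]^\dagger\subset B$ be the ring of sums
\begin{equation}\label{eq:oc}
\sum_\alpha p_\alpha(z)g^\alpha,\qquad p_\alpha\in A[Z],\quad \deg p_\alpha\le d(|\alpha|+1)\ \text{ for some }d.
\end{equation}

\begin{defi}
A \emph{weak model} of $B$ over $A$ is a subring $B^\dagger=A[z;g]^\dagger$ such that $B^\dagger/(g)^m\to B/J^m$ is bijective for all $m$.
\end{defi}

A \emph{pair} $(\W,\V)$ consists of open subsets $\W\subset\X$ and $\V\subset\Y$ with $f(\W)\subset\V$. It is \emph{affine} if both are affine. A \emph{cover} of $(\W,\V)$ is a finite family of smaller pairs $(\W_i,\V_i)$ with the following property: every point of $\V$ has a neighborhood $\V'$ such that $\W\cap f^{-1}\V'$ is covered by the $\W_i$ with $\V_i\supset\V'$.

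\begin{defi}
An \emph{overconvergent atlas} for $f$ is a cover of $(\X,\Y)$ by affine pairs, each with a weak model, subject to one condition. The intersection of any two of these pairs must have a cover by affine pairs carrying weak models that contain the restrictions of both given models.

An \emph{overconvergent structure} assigns a weak model to every affine pair, in such a way that restriction to a smaller pair carries one model into the other.
\end{defi}

\begin{rem}\label{rem:meredith}
Let $\Y$ be affine and $f$ adic. Weak models are then the weakly complete finitely generated algebras of \cite{MW} with completion $B$. The affine open subsets of a separated quasi-compact weak formal scheme \cite{Me} give an overconvergent atlas on its completion. Conversely, an overconvergent structure defines a weak formal scheme. Indeed, the model on a principal open subset contains the weak completion of the localization, and so equals it by Lemma~\ref{lem:nested}.
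\end{rem}

\subsection{The criterion}

\begin{thm}\label{thm:main}
Let $f$ be a separated pseudo-finite-type map of noetherian formal schemes.
\begin{enumerate}
\item The map $f$ is compactifiable if and only if it has an overconvergent atlas.
\item Germs of compactifications of $f$ correspond bijectively to overconvergent structures on $f$. Every overconvergent atlas extends to exactly one such structure.
\end{enumerate}
In particular, the completion of every separated quasi-compact weak formal scheme is compactifiable.
\end{thm}

\begin{thm}\label{thm:etale}
Every separated \'etale map is compactifiable, and any two of its compactifications are dominated by a third.
\end{thm}

Both theorems are proved in \S\ref{ss:mainproof}.

\subsection{Smooth maps}\label{ss:smooth}
A \emph{frame} for $f$ is a proper $Y$-scheme $P$ with an effective Cartier divisor $D$ whose complement is $X$. Frames exist by Nagata's theorem and a blow-up. Let $j\colon X\to P$ be the inclusion.

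A \emph{conormal algebra} is a graded subalgebra $G\subset j_*\bigoplus_m\J^m/\J^{m+1}$ generated over $G_0=\cO_P$ by a coherent sheaf $G_1$ that extends $\J/\J^2$. Put
\[
\cT_m=\mathcal Hom(\widehat\Omega_{\X/\Y},\J^m/\J^{m+1}).
\]
Let $\Theta=\bigoplus\Theta_m$ be a finitely generated graded $G$-submodule of $j_*\bigoplus\cT_m$ that equals $\bigoplus\cT_m$ on $X$.

\begin{thm}\label{thm:smooth}
Let $\Y$ be separated, and let $f$ be smooth outside a closed subset that is proper over $Y$. Suppose that for some $P,D,G,\Theta$ as above and some constant $c$,
\[
H^1\bigl(D,\Theta_m(nD)|_D\bigr)=0\qquad\text{for all } m\ge2,\ n\ge cm .
\]
Then $f$ is compactifiable.
\end{thm}

\begin{cor}\label{cor:smooth}
The map $f$ is compactifiable in each of the following cases.
\begin{enumerate}
\item The base $\Y$ is affine, $f$ is smooth outside a closed subset proper over $Y$, and $\cO(D)|_D$ is ample for some frame. Such a frame exists if $X$ has a proper map to an affine $Y$-scheme of finite type that is an isomorphism away from a closed subset finite over $Y$.
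\item The base is $\Spf A$ for a complete regular local ring $A$ with residue field $k$, and $f$ is smooth. The reduction $X$ is smooth over $k$ of pure dimension $d$, and is a dense open subset of a proper $k$-scheme with complement of dimension at most $d-3$.
\end{enumerate}
\end{cor}

These are proved in \S5.

\subsection{Surfaces}

\begin{thm}\label{thm:surface}
For a smooth connected separated surface $U$ over an algebraically closed field $k$, the following are equivalent.
\begin{enumerate}
\item Every smooth formal $k$-scheme with reduction $U$ is compactifiable.
\item Either $U$ is proper, or it has a proper birational map to an affine surface.
\end{enumerate}
If \textup{(ii)} fails, there is a counterexample to \textup{(i)} that has a smooth pseudoproper map to $U$.
\end{thm}

The proof is in \S6.

\section{Proofs I (lattices)}

We shall construct compactifications as subsheaves of a direct image. This section develops the local theory of such subsheaves.

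\subsection{Borders and lattices}
A \emph{border} for a formal scheme $\W$ is a noetherian scheme $P$ with an effective Cartier divisor $D$ whose complement is $W$. Thus frames are borders. The inclusion $j\colon W\to P$ is affine. So the sheaf $\cB=j_*\cO_\W$, filtered by the $j_*\J^m$, has graded sheaf $j_*\gr\cO_\W$. Conormal algebras $G$ are defined as in \S\ref{ss:smooth}, and we put
\[
G\langle c\rangle=\bigoplus_m G_m(cmD).
\]

A \emph{patch} is an affine open subset of $P$ on which $D$ is principal. On a patch we write $B$ for the sections of $\cB$ and $J$ for the largest ideal of definition of $B$. We identify $G$ with its ring of sections.

A \emph{lattice of type $G$} on a patch is a closed subring $R\subset B$ whose graded ring, for the filtration $R\cap J^m$, is $G$. Put $I=R\cap J$. The ring $R$ is complete, and $G$ is noetherian and generated in degree one. Hence $R$ is noetherian and $R\cap J^m=I^m$ \cite[III, \S2]{Bo}. By completeness, \emph{nested lattices of the same type are equal}.

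For $u\in R$, the map $R\{u^{-1}\}\to B\{u^{-1}\}$ induces on graded rings a localization of $G\subset\gr B$. It is therefore injective, and its image is a lattice. So the structure sheaf of $\Spf R$ is a subsheaf of $\cB$, equal to $\cB$ off $D$.

A \emph{lattice on $P$} is a subsheaf $\cR\subset\cB$ that is locally of this form. Then $(P,\cR)$ is a formal scheme with reduction $P$, containing $\W$ as an open subset. Suppose that a map $\W\to\sS$ is given, with an extension $P\to S$ of its reduction. We say that $\cR$ \emph{lies over} $\sS$ if sections of $\cO_\sS$ pull back into $\cR$. The map then extends to $(P,\cR)$. In particular, \emph{a lattice over $\Y$ on a frame is a compactification of $f$}.

\subsection{Dilatations and moderate functions}
Let $R$ be a lattice on a patch, and let $x\in R$ lift an equation of $D$. It is a unit of $B$. For $e\ge0$ put
\[
R[e]=\Bigl\{\sum_{m\ge0}x^{-em}r_m \Bigm| r_m\in I^m\Bigr\}.
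\]
If such a sum lies in $J^l$, we can absorb its first terms one at a time into the following ones, and so assume $r_m=0$ for $m<l$. Hence $R[e]$ is a lattice of type $G\langle e\rangle$. Its ideal $I[e]=R[e]\cap J$ satisfies
\begin{equation}\label{eq:shift}
x^{-n}I[e]\subset I[e+n]\qquad(n\ge0).
\end{equation}

Any other choice of $x$ is a unit multiple of the first in $R[1]$. So the \emph{dilatation} $\cR[e]$ of a lattice on $P$ is well defined, and $\cR[e][e']=\cR[e+e']$. For $e\ge1$ the sheaves $\cR[e](nD)=x^{-n}\cR[e]$ are well defined too. Their union over all $e$ and $n$ is a sheaf of rings $\cM(\cR)$, whose sections we call \emph{moderate}.

\begin{lem}\label{lem:mod}
Let $M$ be the ring of moderate functions on a patch.
\begin{enumerate}
\item The ring $M$ is dense in $B$. Given $n$, an element of $M\cap J$ lies in $x^nI[e]$ for large $e$. An element of $M$ whose reduction is in $G_0$ lies in $R[e]$ for large $e$. An element of $M$ that is a unit in $B$ is a unit in $M$.
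\item If a ring $A$ maps into $R$, and $z$ is in $M$ and $g$ in $M\cap J$, then $A[z;g]^\dagger\subset M$.
\item Let $C$ be an \'etale $C'$-algebra. A homomorphism $C\to B$ that carries $C'$ into $M$ carries $C$ into $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The ring $R[1/x]$ has the same graded ring as $B$, so it is dense. The second statement follows from \eqref{eq:shift}. For the third, subtract an element of $R$ with the same reduction. For the fourth, multiply by an inverse modulo $J$ and use that $1+I[e]$ consists of units.

(ii). Given $d$, choose $n$ and $e$ with $z$ in $x^{-n}R[e]$ and $g$ in $x^{dn}I[e]$. The term $p_\alpha(z)g^\alpha$ of \eqref{eq:oc} then lies in $x^{-dn}I[e]^{|\alpha|}$.

(iii). Write $C=C'[w]/(F)$ with invertible square Jacobian matrix \cite[Tag 00U9]{SP}. Choose $w'$ in $M$ congruent modulo $J$ to the image of $w$. By (i), the Jacobian at $w'$ is invertible over $M$. So the difference $\Delta=w-w'$ satisfies $\Delta=\varepsilon+Q(\Delta)$. Here $\varepsilon$ is in $M\cap J$, and $Q$ consists of polynomials without terms of degree less than two, with coefficients in some $x^{-n}R[e]$. Enlarge $e$ so that $\varepsilon$ is in $x^nI[e]$. The map $\Delta\mapsto\varepsilon+Q(\Delta)$ is a $J$-adic contraction that preserves $x^nI[e]$. Its unique fixed point therefore lies there.
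\end{proof}

Call two lattices \emph{commensurable} if they have the same dilatations for large $e$.

\begin{lem}\label{lem:comm}
\hfill
\begin{enumerate}
\item If $\cR$ and $\cR'$ have the same type and $\cR'\subset\cR[e]$, they are commensurable.
\item Lattices given on a finite open cover of $P$, and commensurable on the overlaps, have dilatations that glue.
\item Let $\cR$ lie over $\Y$. Let $\W\to\sS$ be a $\Y$-map whose reduction extends to $P$. Suppose that locally $\cO_\sS$ is topologically generated over $\cO_\Y$ by finitely many sections whose pullbacks are moderate. Then $\cR[e]$ lies over $\sS$ for large $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Work on a patch, and let $e'>2e$. Since the types agree, $I'\subset I+I[e]^2$. By \eqref{eq:shift},
\[
x^{-e'}I'\subset I[e']+x^{e'-2e}I[e']^2\subset I[e'].
\]
A lift in $R'$ of the equation of $D$ is a unit multiple of $x$ in $R[e']$. Hence $R'[e']\subset R[e']$. The types agree, so the rings are equal.

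Part (ii) is clear. In (iii), the generators have regular reductions on $P$. They lie in $\cR[e]$ by Lemma~\ref{lem:mod}(i), and $\cR[e]$ is closed.
\end{proof}

\subsection{Existence of lattices}

\begin{lem}\label{lem:exist}
On a patch, suppose that $B$ is a completion of an algebra $C$ of finite type over a noetherian ring $A$, and that $G_0$ is a finitely generated $A$-subalgebra of $B/J$. Choose $x\in C$ lifting an equation of $D$, and replace $C$ by $C[1/x]$. Then for all large $c$ there are lattices $R_c$ of type $G\langle c\rangle$ with these properties:
\begin{enumerate}
\item $R_c$ is the closure of an $A$-algebra generated by finitely many elements of $C$, which include $x$ and generators of $R_c\cap J$;
\item $C$ maps into $R_c[1/x]$, and $R_{c+e}=R_c[e]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subset C$ be the preimage of $J$, so that $C/K^m=B/J^m$. Choose $z$ in $C$, including $x$, lifting generators of $G_0$. Choose generators $g$ of $K$ such that $C=A[z,x^{-1},g]$. After multiplying by powers of $x$ and enlarging the tuple, we may assume that the classes of $g$ lie in $G_1$ and generate it. Let $R_c$ be the image of
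\[
A[Z][[T]]\to B,\qquad Z\mapsto z,\quad T\mapsto x^{-c}g,
\]
and let $I_c$ be the image of $(T)$. Then $R_c$ is $I_c$-adically complete and separated.

The kernel of $A[Z,T]\to G$ has finitely many generators $F$, each homogeneous in $T$ of some degree $m$. We have $F(z,g)\in K^{m+1}$. So there is an $a$, independent of $c$, such that each $x^aF(z,g)$ is a polynomial in $z,g$ whose terms have degree greater than $m$ in $g$. For $c\ge a$ this gives
\[
F(z,x^{-c}g)=x^{-cm}F(z,g)\in x^{c-a}I_c^{m+1}\subset I_c^{m+1}.
\]
Thus there are maps $G\langle c\rangle\twoheadrightarrow\gr_{I_c}R_c\to\gr B$ whose composite is the inclusion. It follows that $R_c\cap J^m=I_c^m$, and that $R_c$ is a lattice of type $G\langle c\rangle$. Properties (i) and (ii) follow from the construction.
\end{proof}

The next lemma is a form of the local structure theorem for \'etale maps; compare \cite{AJP}.

\begin{lem}\label{lem:alg}
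If $B$ is formally \'etale and of pseudo-finite type over a noetherian ring $A$ with an adic topology, then $B$ is a completion of an \'etale $A$-algebra.
\end{lem}

\begin{proof}
The algebra $B/J=A[w_1,\dots,w_n]/\mathfrak a$ is unramified. So there are $F_1,\dots,F_n\in\mathfrak a$ whose Jacobian matrix is the identity modulo $\mathfrak a$. Inverting its determinant in $A[w]/(F)$ gives an \'etale algebra $C$ that surjects onto $B/J$. The completion of $C$ along the kernel and the ring $B$ are formally \'etale over $A$ and have the same reduction. Hence they are isomorphic.
\end{proof}

\begin{prop}\label{prop:pull}
Let $\W\to\sS$ be \'etale, and let its reduction extend to a finite-type map from a border $P$ to $S$.
\begin{enumerate}
\item For every $G$ and all large $c$ there is a lattice of type $G\langle c\rangle$ over $\sS$.
\item All lattices over $\sS$ have the same sheaf $\cM_\sS$ of moderate functions. Those of the same type are commensurable.
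\end{enumerate}
\end{prop}

\begin{proof}
Take a patch mapping into an affine open subset $\Spf A$ of $\sS$. Lemmas~\ref{lem:alg} and~\ref{lem:exist} give an \'etale $A$-algebra $C$ and lattices $R_c$ over $\sS$.

Let $R$ be any lattice over $\sS$ on the patch. By Lemma~\ref{lem:mod}(iii), the elements of $C$ are moderate for $R$. So $R_c\subset R[e]$ for large $e$. If $R$ has type $G$, then $R_c$ and $R[c]$ are commensurable by Lemma~\ref{lem:comm}(i). Next, take the lattices $R_c$ constructed from two different conormal algebras. By the same argument each lies in a dilatation of the other, so they have the same moderate functions. This proves (ii). Part (i) follows by gluing.
\end{proof}

\section{Proofs II (the criterion)}

Compactifications, germs and frames of a pair $(\W,\V)$ are those of the map $\W\to\V$. A germ restricts to any smaller pair, by base change. We show that germs glue along covers, and that on affine pairs they are the same as weak models.

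\subsection{Refining frames}
A \emph{refinement} of a frame is a blow-up with center supported in $D$, equipped with the pullback of $D$. The \emph{trace} of an open subset of a frame is its intersection with the complement of $D$.

\begin{lem}\label{lem:refine}
Let $P'$ be an open subset of a frame, lying over $V$ and having trace $W$.
\begin{enumerate}
\item A $V$-map from $W$ to a proper $V$-scheme extends to the preimage of $P'$ in some refinement.
\item Given a cover $(\W_i,\V_i)$ of $(\W,\V)$, the preimage of $P'$ in some refinement is a union of open subsets $P_i$ lying over $V_i$, with trace contained in $W_i$.
\end{enumerate}
\end{lem}

\begin{proof}
A coherent ideal on an open subset of the frame, trivial off $D$, extends to a coherent ideal on the frame that is trivial off $D$. So it suffices to blow up open subsets, finitely many times.

(i). The closure of the graph is proper over $P'$ and is an isomorphism over $W$. It is therefore dominated by a blow-up with center disjoint from $W$ \cite[Theorem 2.11]{Con}.

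(ii). Work over each of finitely many neighborhoods $\V'$ as in the definition of a cover. For $\V_i\supset\V'$, let $\mathfrak a_i$ be the ideal of the closure of $W\setminus W_i$. The sum of these ideals is trivial off $D$. On its blow-up, take the open subsets where $\mathfrak a_i$ generates the sum.
\end{proof}

The conclusions persist under further refinement. We use the lemma without comment to arrange that finitely many maps extend.

\subsection{Gluing germs}
Let $\ov\W$ be a compactification of a pair. An open subset of $\W$ is \'etale over $\ov\W$. So Proposition~\ref{prop:pull} gives a sheaf $\cM_{\ov\W}$ on each of its borders that maps to $\ov W$. All our borders are of finite type over $Y$.

\begin{lem}\label{lem:germ}
If $\ov\W'$ dominates $\ov\W$, then $\cM_{\ov\W'}=\cM_{\ov\W}$ on every border mapping to $\ov W'$. Conversely, if two compactifications have the same sheaf $\cM$ on some frame mapping to both, they define the same germ.
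\end{lem}

\begin{proof}
A lattice over $\ov\W'$ is a lattice over $\ov\W$. This gives the first assertion. For the second, take a lattice on the frame lying over one compactification. By Lemma~\ref{lem:comm}(iii), a dilatation of it lies over both.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\gamma_i$ be germs on the members $(\W_i,\V_i)$ of a cover of a pair. Suppose that any two of them agree on the members of some cover of their intersection. Then exactly one germ on the pair restricts to every $\gamma_i$.
\end{prop}

\begin{proof}
Let $\ov\W_i$ represent $\gamma_i$. On the members of the covers of the intersections, choose compactifications $\ov\W_{ija}$ dominating the restrictions of $\ov\W_i$ and $\ov\W_j$.

By Nagata's theorem the pair has a frame $P$. After refining it, we may assume that $P$ is covered by open subsets $P_i$ mapping to $\ov W_i$, and that $P_i\cap P_j$ is covered by open subsets mapping to the $\ov W_{ija}$. Fix a conormal algebra on $P$. Proposition~\ref{prop:pull} gives lattices $\cR_i$ on $P_i$, over $\ov\W_i$, all of one type. Locally on $P_i\cap P_j$, suitable dilatations of $\cR_i$ and $\cR_j$ are both commensurable with a lattice over $\ov\W_{ija}$. So dilatations of the $\cR_i$ glue to a compactification $\ov\W$.

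To compare $\ov\W$ with $\gamma_i$, take a frame $P'$ of $(\W_i,\V_i)$ mapping to $P$ and to $\ov W_i$. Refine it so that the preimage of each $P_j$ is covered by open subsets mapping to the $\ov W_{ija}$. On such an open subset,
\[
\cM_{\ov\W}=\cM_{\ov\W_j}=\cM_{\ov\W_{ija}}=\cM_{\ov\W_i}.
\]
By Lemma~\ref{lem:germ}, $\ov\W$ restricts to $\gamma_i$.

Finally, two compactifications whose germs agree on a cover have the same sheaf $\cM$ on a sufficiently fine frame. This gives uniqueness.
\end{proof}

\subsection{Affine pairs}
In this subsection $(\W,\V)=(\Spf B,\Spf A)$. The first lemma is the analogue, for maps that need not be adic, of a result of \cite{MW}.

\begin{lem}\label{lem:nested}
If one weak model is contained in another, they are equal.
\end{lem}

\begin{proof}
Let $A[z;g]^\dagger\subset C^\dagger=A[w;h]^\dagger$ be weak models, and put $K=hC^\dagger=C^\dagger\cap J$. The geometric series shows that $1+K$ consists of units. The tuple $g$ generates $K/K^2$, so it generates $K$ by Nakayama's lemma. Thus
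\[
w=p(z)+\sum_i g_i\,u_i(w;h),\qquad h=\sum_i g_i\,v_i(w;h),
\]
where $p$ consists of polynomials and $u_i,v_i$ of series as in \eqref{eq:oc}. Choose $e\ge1$ bounding the degrees in $p$, and $d\ge1$ serving for all these series.

For $n\in\mathbb Z$, let $F_n\subset A[Z][[T]]$ be the set of series $\sum p_\alpha T^\alpha$ with $\deg p_\alpha\le 2de|\alpha|+n$. Then $F_nF_{n'}\subset F_{n+n'}$ and $T_i\in F_{-2de}$. If $w$ is in $F_e$ and $h$ in $F_{-de}$, then $u_i(w;h)$ and $v_i(w;h)$ are in $F_{de}$. So the displayed equations, with $(Z,T)$ in place of $(z,g)$, define a $T$-adic contraction on such pairs $(w,h)$.

Evaluate its fixed point at $(z,g)$. The result is the given $(w,h)$, since the equations have only one solution in $B$ with $h$ in $J$. As $d$ may be taken arbitrarily large, the same estimate puts every element of $C^\dagger$ in $A[z;g]^\dagger$.
\end{proof}

For a germ $\gamma$, let $B^\dagger_\gamma\subset B$ be the union of the rings $H^0(P,\cM_{\ov\W})$. Here $\ov\W$ runs over the representatives of $\gamma$, and $P$ over the frames mapping to $\ov W$.

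Suppose that a frame $P'$ of the same or a smaller pair maps to $P$. Then moderate functions on $P$ pull back to moderate functions on $P'$. Indeed, if $\cR$ lies over $\ov\W$, then $(P,\cR[e])$ dominates $\ov\W$, so sections of $\cR[e]$ become moderate. So does $x^{-1}$, by Lemma~\ref{lem:mod}(i). Hence the union is directed, and it is compatible with restriction to smaller pairs.

\begin{prop}\label{prop:model}
The ring $B^\dagger_\gamma$ is a weak model.
\end{prop}

\begin{proof}
Frames with $D$ ample are cofinal. To see this, start with a projective closure of $W$, with hyperplane $H$ at infinity. A refinement $\pi$ of it maps to any given frame. If $F$ is the exceptional divisor, then for large $a$ the divisor $a\pi^*H-F$ is ample and effective, with the same support as $\pi^*H$. By Lemma~\ref{lem:nested}, it is now enough to show that $H^0(P,\cM)$ is a weak model when $D$ is ample.

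Replace $D$ by a multiple, so that sections $1,\bar z_1,\dots,\bar z_q$ of $\cO(D)$ embed $P$ in $\mathbb P^q_V$. Let $\cR$ be a lattice over $\ov\W$, of type $G$ and with ideal $\cI$. After a dilatation, $\cR(nD)$ is defined and $G_1$ is generated by $r$ global sections. Then $G$ is a coherent sheaf on $\mathbb P^q_V\times\mathbb A^r$. By Serre's theorem, a further dilatation arranges that
\[
H^1(P,G_m(nD))=0\qquad(m\ge1,\ n\ge0).
\]
Choose global generators $\bar g$ of the new $G_1$. Serre's theorem also gives an $n_0$ with the following property. For all $n\ge n_0$ and all $m$, the group $H^0(G_m(nD))$ is spanned by the products $p(\bar z)\bar g^\alpha$ with $|\alpha|=m$ and $\deg p\le n$.

By the vanishing, $\bar z$ lifts to $z$ in $H^0(\cR(D))$, and $\bar g$ lifts to $g$ in $H^0(\cI)$. Let $b\in H^0(\cR[e](nD))\cap J^m$, with $n\ge n_0$. Its class modulo $J^{m+1}$ lies in $H^0(G_m((em+n)D))$. We can remove this class by subtracting $\sum_{|\alpha|=m}p_\alpha(z)g^\alpha$ with $\deg p_\alpha\le em+n$, and this sum is again a section of $\cR[e](nD)$. Continuing, we get
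\[
b=\sum_{|\alpha|\ge m}p_\alpha(z)g^\alpha,\qquad \deg p_\alpha\le e|\alpha|+n .
\]
With Lemma~\ref{lem:mod}(ii), this shows that $H^0(P,\cM)=A[z;g]^\dagger$, and that its intersection with $J^m$ is $(g)^m$. It is dense in $B$, since $\bar z$ and $\bar g$ generate $\gr B$.
\end{proof}

\begin{prop}\label{prop:homog}
Each weak model $B^\dagger$ gives a compactification $\ov\W$ with the following property. A germ $\gamma$ on an affine pair $(\Spf B',\Spf A')\subset(\W,\V)$ is the restriction of the germ of $\ov\W$ if and only if $B^\dagger$ restricts into $B'^\dagger_\gamma$.
\end{prop}

\begin{proof}
Let $B^\dagger=A[z;g]^\dagger$, where $z$ has $q$ entries and $g$ has $r$. Because $B^\dagger/(g)^m=B/J^m$, the kernel of the surjection $A\{Z\}[[T]]\to B$ is generated by series $\sum p_\alpha T^\alpha$ satisfying the bound in \eqref{eq:oc}. Finitely many suffice, so one $d$ serves for all.

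Let $\mathscr E$ be the completion of $\Spec\Sym(\cO(d)^r)$, over $\mathbb P^q_A$, along the zero section over $\mathbb P^q_V$. It is pseudoproper over $\V$. Its part over $Z_0\ne0$ is $\Spf A\{Z\}[[T]]$. The $k$-th standard chart has coordinates $1/Z_k$, $Z_i/Z_k$ and $s=Z_k^dT$. In these coordinates,
\[
\sum p_\alpha T^\alpha=Z_k^d\sum\bigl(p_\alpha Z_k^{-d(|\alpha|+1)}\bigr)s^\alpha .
\]
So each generator extends to a section of $\cO(d)$ on $\mathscr E$. The common zero locus of these sections is a compactification $\ov\W$.

Take a frame of the smaller pair that maps to $\ov W$ and to a representative of $\gamma$. By Lemma~\ref{lem:mod}(i), the functions $z$ and $g$ are moderate on it if and only if the coordinates of all the standard charts are moderate where defined.

If $\gamma$ is the restriction of the germ of $\ov\W$, then these coordinates are moderate on a fine enough frame. So $B^\dagger$ restricts into $B'^\dagger_\gamma$ by Lemma~\ref{lem:mod}(ii). Conversely, if $z$ and $g$ are in $B'^\dagger_\gamma$, then by Lemma~\ref{lem:comm}(iii) some lattice representing $\gamma$ lies over $\ov\W$.
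\end{proof}

Apply this to the pair $(\W,\V)$ itself. It shows that $\gamma$ is recovered from $B^\dagger_\gamma$. It also shows that every weak model lies in some $B^\dagger_\gamma$, and so equals it by Lemma~\ref{lem:nested}. Thus \emph{$\gamma\mapsto B^\dagger_\gamma$ is a bijection from germs to weak models, under which restriction of germs corresponds to inclusion of models}.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:etale}}\label{ss:mainproof}
A germ on $(\X,\Y)$ restricts to every affine pair. By the bijection just proved, it defines an overconvergent structure, and hence an atlas.

Conversely, an atlas gives germs on the members of a cover, and these agree on covers of the intersections. By Proposition~\ref{prop:glue} they come from exactly one germ on $(\X,\Y)$. Suppose that the atlas is part of an overconvergent structure. On any affine pair, the glued germ and the germ given by the structure agree on a cover, so they are equal. This proves Theorem~\ref{thm:main}.

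If $f$ is \'etale, apply Proposition~\ref{prop:pull} to a frame, with $\sS=\Y$. We obtain a lattice over $\Y$, which is a compactification. For any compactification $\ov\X$ we have $\cM_{\ov\X}=\cM_\Y$. So there is only one germ, by Lemma~\ref{lem:germ}. This proves Theorem~\ref{thm:etale}.\qed

\section{Proofs III (smooth maps)}

A smooth map has local lattices, but they need not be commensurable. We move them by automorphisms, one order at a time, while keeping a linear bound on the poles of the corrections.

\subsection{Preparing the frame}\label{ss:prep}
Put $Q_m(n)=j_*\cT_m/\Theta_m(nD)$. This sheaf is supported on $D$, and it has an exhaustive filtration with quotients $\Theta_m(n'D)|_D$ for $n'>n$. So the hypothesis of Theorem~\ref{thm:smooth} gives $H^1(Q_m(n))=0$ for $m\ge2$ and $n\ge cm$. We use the following weaker condition, for some $c\ge1$:
\begin{equation}\label{eq:Z}
H^1(Q_m(n))\to H^1(Q_m(n+c))\ \text{ is zero for } m\ge2,\ n\ge cm .
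\end{equation}

\begin{lem}
Condition \eqref{eq:Z} holds on any refinement $\pi\colon P'\to P$, for the images $G'$ and $\Theta'$ of $\pi^*G$ and $\pi^*\Theta$ and a suitable $c$.
\end{lem}

\begin{proof}
The map $\Spec G'\to\Spec G$ is proper, so the $R^i\pi_*\Theta'$ are finitely generated over $G$. Hence there is an $a$ such that $\Theta\subset\pi_*\Theta'\subset\Theta(aD)$ and $\cO(-aD)$ kills $R^i\pi_*\Theta'$ for $i>0$.

The inclusions of $X$ in $P$ and in $P'$ are affine. The Leray spectral sequence therefore gives a functorial three-step filtration of $H^1(Q'_m(n))$ by subquotients of
\[
H^1\bigl(j_*\cT_m/\pi_*\Theta'_m(nD)\bigr),\qquad H^1\bigl(R^1\pi_*\Theta'_m(nD)\bigr),\qquad H^0\bigl(R^2\pi_*\Theta'_m(nD)\bigr).
\]
The shift $n\mapsto n+a$ kills the last two groups. It kills the first for $n\ge cm$, since it factors through $H^1(Q_m(n+a))=0$. So the shift by $3a$ kills $H^1(Q'_m(n))$.
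\end{proof}

The closed subset outside which $f$ is smooth is closed in $P$ and disjoint from $D$. We remove it. This does not affect $H^1(Q_m(n))$, and a lattice on what remains glues with $\cO_\X$.

By Lemma~\ref{lem:refine}(ii), we may assume that $P$ has a finite cover by patches $P_i$, lying over affine open subsets $\Spf A_i$ of $\Y$, such that $\widehat\Omega$ has a basis $dy_i$ on the trace $\Spf B_i$. Here $y_i$ is a tuple in $B_i$. The intersections $P_{ij}$ and $P_{ijk}$ are affine, because $\Y$ is separated.

The ring $B_i$ is formally \'etale over $A_i[y_i]$. By Lemma~\ref{lem:alg} it is a completion of an \'etale $A_i[y_i]$-algebra $C_i$. Lemma~\ref{lem:exist} gives lattices $\cR_i$ on $P_i$, over $\Y$ and all of one type. We may replace $G$ by $G\langle e\rangle$ and $\Theta_m$ by $\Theta_m(emD)$ without affecting \eqref{eq:Z}. We do so after every dilatation, so that the $\cR_i$ always have type $G$.

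\subsection{Automorphisms}\label{ss:aut}
For $\mu\ge1$, let $\Aut^\mu$ be the sheaf of $\Y$-automorphisms $\sigma$ of $\X$ that are congruent to the identity modulo $\J^{\mu+1}$. For such $\sigma$ we have $(\sigma-1)\J^l\subset\J^{l+\mu}$. The reduction of $\sigma-1$ modulo $\J^{\mu+2}$ is a derivation, which we call the \emph{symbol} of $\sigma$. It is a section of $\cT_{\mu+1}$. The symbol map embeds $\Aut^\mu/\Aut^{\mu+1}$ in $\cT_{\mu+1}$, and this quotient is central in $\Aut^1/\Aut^{\mu+1}$.

Fix a patch and omit its index. Formal \'etaleness gives a Taylor homomorphism
\[
t\colon B\to B[[E]],\qquad t(y)=y+E,\qquad t=\sum_\alpha E^\alpha\partial^{[\alpha]}.
\]
For a tuple $\varepsilon$ of sections of $\J^{\mu+1}$, the operator $\tau_\varepsilon=\sum\varepsilon^\alpha\partial^{[\alpha]}$ is the element of $\Aut^\mu$ that sends $y$ to $y+\varepsilon$. So every symbol is realized on an affine open subset of the trace.

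On $P_{ij}$, choose a tuple $y'$ that is moderate for $\cR_i$ and congruent to $y_j$ modulo $\J^2$. Let $\varphi_{ij}\in\Aut^1$ send $y_j$ to $y'$. By Lemma~\ref{lem:mod}(iii), $\varphi_{ij}(C_j)$ is moderate for $\cR_i$. By Lemma~\ref{lem:comm}, the lattices $\varphi_{ij}\cR_j$ and $\cR_i$ are then commensurable. After dilating, we may assume that
\begin{equation}\label{eq:phi}
\varphi_{ij}\cR_j=\cR_i,\qquad \varphi_{ij}(x_j\cR_j)=x_i\cR_i\qquad\text{on }P_{ij}.
\end{equation}
The lattices are now fixed.

\begin{lem}\label{lem:taylor}
There is an $h$ such that on every patch of the cover, for all $s\in\mathbb Z$ and $l\ge0$,
\[
\partial^{[\alpha]}(x^s\cI^l)\subset x^{s-h|\alpha|}\,\cI^{\max(l-|\alpha|,0)} .
\]
\end{lem}

\begin{proof}
Write $C=A[y][w]/(F)$ with invertible Jacobian $\partial F/\partial w$. Then $\Delta=t(w)-w$ satisfies $\Delta=L(E)+Q(E,\Delta)$, where $L$ is linear and $Q$ has only terms of degree at least two. The coefficients come from $C$, so they lie in some $x^{-a}R$. The substitution $E=x^{2a}E'$, $\Delta=x^a\Delta'$ gives an equation of the same form with coefficients in $R$. Hence $\Delta$ is in $(E')R[[E']]$.

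Let $u\in C$ run over the finitely many generators in Lemma~\ref{lem:exist}(i). Each is a polynomial in $y$ and $w$. So for large $h$, with $E''=E/x^h$,
\[
t(u)-u\in x\,(E'')R[[E'']].
\]
By continuity, $t(R)\subset R[[E'']]$ and $t(I)\subset(I,E'')$. Also $t(x)$ is $x$ times a unit. These statements pass to completed localizations, and they imply the lemma.
\end{proof}

We enlarge $h$ so that $y$ is in $x^{-h}R$ on every patch, and so that for all $m,n$ and all sections $\theta$ of $j_*\cT_m$,
\begin{equation}\label{eq:compare}
\begin{aligned}
\theta(y)\text{ in }x^{-n}G_m&\ \Longrightarrow\ \theta\in\Theta_m((n+h)D),\\
\theta\in\Theta_m(nD)&\ \Longrightarrow\ \theta(y)\text{ in }x^{-n-h}G_m .
\end{aligned}
\end{equation}
This is possible because $\Theta$ and $\{\theta\mid\theta(y)\text{ in }G\}$ are finitely generated $G$-modules that agree off $D$.

\subsection{Majorants}
Put $\mathcal F^1=\cR_i$, and $\mathcal F^l=\cI_i^l$ for $l\ge2$. A continuous additive operator $\delta$ on $\cB$, over an open subset of $P_i$, has \emph{size} $(\lambda,n)$ if
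\[
\delta(x^s\mathcal F^l)\subset x^{s-n}\mathcal F^{l+\lambda}\qquad(s\in\mathbb Z,\ l\ge1).
\]
Sizes add under composition. An operator of size $(\lambda,n)$ takes values in $j_*\J^{\lambda+1}$. Set
\[
b=4h+c,\qquad N=2b+2c,\qquad n_\mu=N\mu-2b+2h .
\]
Then $n_\mu\ge c(\mu+1)$ for $\mu\ge1$. Let $\fA^i_\mu$ be the set of sums $\sum_{\lambda\ge1}\delta_\lambda$ in which $\delta_\lambda$ has size
\[
(\lambda,N\lambda-b)\ \text{ for }\lambda<\mu,\qquad\qquad(\lambda,N\lambda-2b)\ \text{ for }\lambda\ge\mu .
\]
By \eqref{eq:phi}, conjugation by $\varphi_{ij}$ carries $\fA^j_\mu$ to $\fA^i_\mu$.

\begin{lem}\label{lem:major}
\hfill
\begin{enumerate}
\item The set $1+\fA^i_\mu$ is a group, contained in $1+\fA^i_{\mu+1}$. Its elements map $\cR_i$ into $\cR_i[N]$.
\item The automorphism $\omega_{ijk}=\varphi_{ij}\varphi_{jk}\varphi_{ik}^{-1}$ lies in $1+\fA^i_1$.
\item The symbol of an element of $\Aut^\mu\cap(1+\fA^i_\mu)$ lies in $\Theta_{\mu+1}(n_\mu D)$.
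\item Every section of $\Theta_{\mu+1}((n_\mu+c)D)$ over $P_{ij}$ is the symbol of an element of $\Aut^\mu\cap(1+\fA^i_{\mu+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). A product of operators of sizes $(\lambda,N\lambda-b)$ and $(\lambda',N\lambda'-b)$ has size $(\lambda+\lambda',N(\lambda+\lambda')-2b)$. So $\fA^i_\mu$ is closed under products, and inverses are given by the geometric series. The other statements follow from the definitions.

(ii). The automorphism $\omega_{ijk}$ lies in $\Aut^1$ and preserves each $x^s\mathcal F^l$. So $\omega_{ijk}-1$ has size $(1,0)$, and $0\le N-2b$.

(iii). Let $\rho=1+\sum\delta_\lambda$. Modulo $\J^{\mu+2}$, only the terms with $\lambda\le\mu$ contribute to $\rho(y)-y$. Since $N\ge b$, each of them lies in $x^{-(N\mu-2b+h)}\cR_i$. So the symbol sends $y$ into $x^{-(N\mu-2b+h)}G_{\mu+1}$. Now apply \eqref{eq:compare}.

(iv). By \eqref{eq:compare}, the value of the section on $y$ lifts to a tuple $\varepsilon$ in $x^{-(n_\mu+c+h)}\cI_i^{\mu+1}$. Note that $n_\mu+c+2h=N\mu-b$. By Lemma~\ref{lem:taylor}, the terms of $\tau_\varepsilon$ with $|\alpha|=k$ have size $(k\mu,k(N\mu-b))$. This is allowed in $\fA^i_{\mu+1}$, both for $k=1$ and for $k\ge2$.
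\end{proof}

Suppose now that $\psi_{ij}\in\Aut^1\cap(1+\fA^i_\mu)$ are given on the $P_{ij}$. Put
\[
\chi_{ij}=\psi_{ij}\varphi_{ij},\qquad \rho_{ijk}=\chi_{ij}\chi_{jk}\chi_{ik}^{-1}.
\]
Parts (i) and (ii) of the lemma give
\begin{equation}\label{eq:rho}
\rho_{ijk}=\psi_{ij}\,(\varphi_{ij}\psi_{jk}\varphi_{ij}^{-1})\,\omega_{ijk}\,\psi_{ik}^{-1}\ \in\ 1+\fA^i_\mu .
\end{equation}

\subsection{Proof of Theorem \ref{thm:smooth}}
By induction on $\mu$ we construct $\sigma_i\in\Aut^1$ on $P_i$, and $\psi_{ij}\in\Aut^1\cap(1+\fA^i_\mu)$ on $P_{ij}$, such that
\[
\sigma_i^{-1}\sigma_j\equiv\chi_{ij}\pmod{\Aut^\mu}.
\]
For $\mu=1$ we take identity maps.

Given these data at stage $\mu$, let $\theta_{ij}$ be the symbol of $\sigma_i^{-1}\sigma_j\chi_{ij}^{-1}$. Then $\rho_{ijk}$ lies in $\Aut^\mu$, and by centrality its symbol is $\theta_{ik}-\theta_{ij}-\theta_{jk}$. By \eqref{eq:rho} and Lemma~\ref{lem:major}(iii), the $\theta_{ij}$ form a \v Cech cocycle in $Q_{\mu+1}(n_\mu)$. By \eqref{eq:Z} it becomes a coboundary in $Q_{\mu+1}(n_\mu+c)$. The patches are affine, so we can write
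\[
\theta_{ij}=\xi_j-\xi_i+\eta_{ij},\qquad \xi_i\in H^0(P_i,j_*\cT_{\mu+1}),\quad \eta_{ij}\in H^0\bigl(P_{ij},\Theta_{\mu+1}((n_\mu+c)D)\bigr).
\]
Multiply $\sigma_i$ on the right by an element of $\Aut^\mu$ with symbol $-\xi_i$. Multiply $\psi_{ij}$ on the left by the element with symbol $\eta_{ij}$ given by Lemma~\ref{lem:major}(iv). This gives the data at stage $\mu+1$.

The corrections tend to the identity. In the limit we have $\sigma_j=\sigma_i\psi_{ij}\varphi_{ij}$ and $\psi_{ij}\cR_i\subset\cR_i[N]$. Hence
\[
\sigma_j\cR_j=\sigma_i\psi_{ij}\cR_i\subset(\sigma_i\cR_i)[N].
\]
The lattices $\sigma_i\cR_i$ lie over $\Y$ and have the same type. By Lemma~\ref{lem:comm}, their dilatations glue to a compactification.\qed

\subsection{Proof of Corollary \ref{cor:smooth}}
(i). Choose $a$ such that $G_1(aD)|_D$ is generated by $r$ global sections. Then $\bigoplus_m\Theta_m(amD)|_D$ is a coherent sheaf on $D\times\mathbb A^r$. By Serre's theorem, $H^1(\Theta_m((am+n)D)|_D)=0$ for all $m$ once $n$ is large. So Theorem~\ref{thm:smooth} applies. For the last assertion, remove the exceptional subset from a reduced projective closure of the affine scheme, and glue what remains to $X$. Take for $D$ the hyperplane at infinity.

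(ii). Let $P_0$ be the given proper scheme and $Z$ its boundary. Both $\X$ and $X$ are regular, so $\J/\J^2$ is locally free and $\gr\cO_\X=\Sym(\J/\J^2)$.

Blow up $Z$. Then blow up centers in the boundary so that $\J/\J^2$ and $\cT_0$ extend to vector bundles $\cN$ and $\ov\cT$ \cite{RG}. Finally apply Macaulayfication \cite[Theorem 1.6 and its proof]{Ce}, which is a finite map and a blow-up, both trivial over the Cohen--Macaulay locus. We obtain a Cohen--Macaulay frame $\pi\colon P\to P_0$, and we can choose $D$ so that $\cO(-D)$ is $\pi$-ample.

Take $\Theta_m=\ov\cT\otimes\Sym^m\cN$. By Serre duality on $D$, the group $H^1(\Theta_m(nD)|_D)$ is dual to
\[
H^{d-2}\bigl(D,\ \omega_D\otimes\ov\cT^\vee\otimes\Gamma^m(\cN^\vee)(-nD)\bigr),
\]
where $\Gamma^m$ is the divided power.

Locally over $P_0$, resolve $\cN^\vee$ by finite sums of powers of $\cO(-D)$. The resolution is locally split. Applying $\Gamma^m$ to the associated simplicial resolution therefore gives a locally split resolution of $\Gamma^m(\cN^\vee)$. Its first $d+1$ terms are sums of sheaves $\cO(sD)$ with $|s|\le am$, for some constant $a$. By relative Serre vanishing, there is a $c$ such that the displayed sheaf has no higher direct images under $\pi$ for $n\ge cm$. Its direct image is supported on $Z$, and $\dim Z<d-2$. So the group vanishes, and Theorem~\ref{thm:smooth} applies.\qed

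\section{Proofs IV (surfaces)}

In Theorem~\ref{thm:surface}, the implication (ii)$\Rightarrow$(i) follows from Corollary~\ref{cor:smooth}(i). We assume that (ii) fails and construct a counterexample to (i).

\subsection{The boundary}
Let $\ov P$ be a smooth projective surface containing $U$ as the complement of a curve. Apply the Perron--Frobenius theorem to the intersection matrix of a connected component of this curve. It gives an effective divisor, supported on the whole component, whose intersection numbers with its own irreducible components are either all positive or all nonpositive.

Suppose that the first alternative held for every connected component. The sum $D$ of these divisors would have $\cO(D)|_D$ ample. A multiple of $D$ would then be free of base points, by the Zariski--Fujita theorem \cite{Fu}. The associated map would exhibit $U$ as a modification of an affine surface, contrary to our assumption.

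So some connected component carries a divisor $D$ of the second kind. Let $P$ be the complement in $\ov P$ of the other components. It is a border for $U$.

Let $L$ be a sufficiently ample line bundle on $\ov P$. For all $m\ge1$ and $n\ge0$, the restrictions to $D$ of $L^{-m}(nD)$ and $T_P\otimes L^{-m}(nD)$ have no sections. To see this, filter $\cO_D$ by line bundles on the components $F$ of $D$, and use $D\cdot F\le0$. Moreover
\[
\chi(L^{-m}(nD)|_D)=\chi(\cO_D)-mL\cdot D+nD^2<0 .
\]
Put $Q(m,n)=j_*L^{-m}/L^{-m}(nD)$. It follows that for $m\ge1$ and $n\ge0$,
\begin{equation}\label{eq:Q}
H^0(Q(m,n))=H^0(T_P\otimes Q(m,n))=0,\qquad \dim H^1(Q(m,n))=\infty .
\end{equation}

\subsection{The construction}
We build a tower of $\cO_U$-algebras $\cO_m$, locally isomorphic to $\cO_U[s]/s^{m+1}$, with graded pieces $L^{-l}$ for $0\le l\le m$. We start with $\cO_1=\cO_U\oplus L^{-1}$.

For $m\ge2$, the automorphisms $s\mapsto s+as^m$ form the sheaf $L^{1-m}$. Since $U$ is not proper, $H^2(U,L^{1-m})=0$ \cite{Kl}. So every $\cO_{m-1}$ extends to some $\cO_m$. This extension can be twisted by any class $\xi\in H^1(U,L^{1-m})$.

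A \emph{truncated lattice of level $c$} in $\cO_m$ is a subsheaf of $k$-algebras $\cR_m\subset j_*\cO_m$ with graded pieces $L^{-l}(clD)$. Given $\cR_{m-1}$, take its preimage in $j_*\cO_m$ and divide by $L^{-m}(cmD)$. This is a square-zero extension of $\cR_{m-1}$ by $Q(m,cm)$. The truncated lattices lying over $\cR_{m-1}$ correspond to its splittings. Two splittings differ by a section of
\[
\mathcal D=\mathcal Der_k(\cR_{m-1},Q(m,cm)).
\]
For $m=1$ we have $\mathcal D=T_P\otimes Q(1,c)$. For $m\ge2$, restriction of derivations to the ideal of $P$ gives an exact sequence
\[
0\to T_P\otimes Q(m,cm)\to\mathcal D\to Q(m-1,c(m-1)).
\]
By \eqref{eq:Q}, $H^0(\mathcal D)=0$. So each $\cO_m$ has at most one truncated lattice of level $c$.

Let $m\ge2$, and suppose that $\cO_m$ and its twist by $\xi$ both have one. The two lie over the same $\cR_{m-1}$. Comparing the splittings shows that the image of $\xi$ in $H^1(\mathcal D)$ is zero. Hence $\xi$ is killed by
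\[
H^1(U,L^{1-m})\to H^1\bigl(Q(m-1,c(m-1))\bigr).
\]
The target has infinite dimension, by \eqref{eq:Q}. The cokernel embeds in $H^2$ of a line bundle on $P$, which has finite dimension. So some $\xi$ is not killed. We may therefore choose the tower so that, for every $c\ge0$, the algebra $\cO_{c+2}$ has no truncated lattice of level $c$.

Let $\X=(U,\varprojlim\cO_m)$. It is smooth over $k$, and $\X\to U$ is smooth and pseudoproper. Suppose that $\X$ had a compactification. Some sequence $\pi$ of point blow-ups in the boundary of $\ov P$ would give a frame mapping to it. By Proposition~\ref{prop:pull}, that frame would carry a lattice whose graded pieces over $P$ are $\pi^*(L^{-m}(cmD))$, for some $c$. Since $\mathbf R\pi_*\cO=\cO$, its direct image would give truncated lattices of level $c$ in every $\cO_m$. This contradiction proves Theorem~\ref{thm:surface}.\qed

\section{Applications}

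\subsection{Overconvergent liftings of surfaces}
Smooth affine varieties in characteristic $p$ lift to smooth weak formal schemes \cite{El, Ar}. For surfaces, it is enough that the variety is not proper.

\begin{thm}
Let $U$ be a smooth connected separated non-proper surface over a perfect field $k$ of characteristic $p$. Then $U$ lifts to a smooth compactifiable formal scheme over the Witt ring $W(k)$. Hence it lifts to a smooth weak formal scheme.
\end{thm}

So a smooth projective surface, even one with no formal lifting, has an overconvergent lifting once a single point is removed.

\begin{proof}
Since $H^2(U,T_U)=0$, there is a smooth formal lifting $\X$. Choose a smooth frame $P$ fine enough to have patches with coordinates, as in \S\ref{ss:prep}. Take $G=\cO_P[\bar p]$ and $\Theta_m=T_P\,\bar p^{\,m}$, where $\bar p$ is the class of $p$. As $D\ne0$, Serre duality gives $H^2(P,T_P(nD))=0$ for large $n$. So $H^2(\Theta_m(nD))=0$ for all $m$ and all $n\ge c$, for some $c\ge1$. This persists under dilatation.

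The constructions of \S\ref{ss:aut} and Lemma~\ref{lem:major} do not use \eqref{eq:Z}, so they apply here. By induction on $\mu$ we choose $\psi_{ij}\in\Aut^1\cap(1+\fA^i_\mu)$ such that $\rho_{ijk}\in\Aut^\mu$, starting from identity maps. At stage $\mu$ the symbols of the $\rho_{ijk}$ form a $2$-cocycle. By \eqref{eq:rho} and Lemma~\ref{lem:major}(iii), it has values in $\Theta_{\mu+1}(n_\mu D)$, so it is a coboundary there. Lemma~\ref{lem:major}(iv) provides the correction that gives stage $\mu+1$.

In the limit, $\chi_{ij}\chi_{jk}=\chi_{ik}$. Regluing the charts $\Spf B_i$ along the $\chi_{ij}$ gives another smooth lifting of $U$. Since $\chi_{ij}\cR_j\subset\cR_i[N]$, the lattices $\cR_i$ are commensurable on this lifting, and so it is compactifiable. The last assertion follows from Theorem~\ref{thm:main} and Remark~\ref{rem:meredith}.
\end{proof}

\subsection{The twisted inverse image}
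In \cite[\S7.1]{Nay}, the pseudofunctor $(-)^!$ and its flat base change isomorphisms are constructed on the category $\mathsf Q$ of composites of compactifiable maps. Our results give the following information about this category.
\begin{enumerate}
\item It contains every map with an overconvergent atlas, and every map as in Theorem~\ref{thm:smooth}. For these maps $f^!$ can be computed from a single compactification.
\item Theorem 7.1.6 of \cite{Nay} extends $(-)^!$ to the category $\mathsf Q'$ obtained by adjoining separated \'etale maps. By Theorem~\ref{thm:etale}, $\mathsf Q'=\mathsf Q$.
\item Compactifiable maps are not closed under composition. In Theorem~\ref{thm:surface}, both $\X\to U$ and $U\to\Spec k$ are compactifiable, but their composite is not.
\item Deligne's construction compares two compactifications by dominating them with a third. By Theorem~\ref{thm:main}, this is possible exactly when they give the same overconvergent structure. In \S\ref{ss:line}, the coordinates $z$ and $z+\sum_{m\ge1}z^{m^2}t^m$ give different structures. So the comparison of \cite[\S1.2]{Nay}, which uses no domination, is needed already for the formal affine line.
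\end{enumerate}

\subsection{Comparison with earlier work}
When $X$ is affine, Corollary~\ref{cor:smooth}(i) for a smooth adic map follows from Elkik's algebraization theorem \cite{El}. For adic deformations with a boundary of depth at least three, Corollary~\ref{cor:smooth}(ii) is close to classical extension results based on local cohomology \cite{SGA2}.

Gro\ss e-Kl\"onne \cite{GK} showed that partially proper dagger spaces and partially proper rigid spaces are equivalent. This gives dagger structures on open subspaces of partially proper spaces. Theorem~\ref{thm:main} is an integral statement over any base, and it also goes in the opposite direction. The dilatations $\cR[e]$ play the role of Berthelot's strict neighborhoods.

The hypothesis of Theorem~\ref{thm:smooth} is an algebraic counterpart of the condition, used by Hamilton \cite{Ha} in deforming complex manifolds with boundary, that the Levi form never has exactly one negative eigenvalue. The estimate in \S5 adapts the classical method of majorants to orders of poles.

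\begin{thebibliography}{SGA2}

\bibitem[AJL1]{AJL1} L. Alonso Tarr\'\i o, A. Jerem\'\i as L\'opez and J. Lipman, \emph{Duality and flat base change on formal schemes}, Contemp. Math. \textbf{244} (1999), 3--90.

\bibitem[AJL2]{AJL2} L. Alonso Tarr\'\i o, A. Jerem\'\i as L\'opez and J. Lipman, \emph{Correction to the paper ``Duality and flat base change on formal schemes''}, Proc. Amer. Math. Soc. \textbf{131} (2003), 351--357.

\bibitem[AJP]{AJP} L. Alonso Tarr\'\i o, A. Jerem\'\i as L\'opez and M. P\'erez Rodr\'\i guez, \emph{Local structure theorems for smooth maps of formal schemes}, J. Pure Appl. Algebra \textbf{213} (2009), 1373--1398.

\bibitem[Ar]{Ar} A. Arabia, \emph{Rel\`evements des alg\`ebres lisses et de leurs morphismes}, Comment. Math. Helv. \textbf{76} (2001), 607--639.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Alg\`ebre commutative}, Hermann, Paris.

\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, \emph{Macaulayfication of Noetherian schemes}, Duke Math. J. \textbf{170} (2021), 1419--1455.

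\bibitem[Con]{Con} B. Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. \textbf{22} (2007), 205--257.

\bibitem[De]{De} P. Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[Fu]{Fu} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo \textbf{30} (1983), 353--378.

\bibitem[GK]{GK} E. Gro\ss e-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. Reine Angew. Math. \textbf{519} (2000), 73--95.

\bibitem[Ha]{Ha} R. S. Hamilton, \emph{Deformation of complex structures on manifolds with boundary. I: The stable case}, J. Differential Geom. \textbf{12} (1977), 1--45.

\bibitem[Kl]{Kl} S. Kleiman, \emph{On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety}, Proc. Amer. Math. Soc. \textbf{18} (1967), 940--944.

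\bibitem[LNS]{LNS} J. Lipman, S. Nayak and P. Sastry, \emph{Pseudofunctorial behavior of Cousin complexes on formal schemes}, Contemp. Math. \textbf{375} (2005), 3--133.

\bibitem[Me]{Me} D. Meredith, \emph{Weak formal schemes}, Nagoya Math. J. \textbf{45} (1972), 1--38.

\bibitem[MW]{MW} P. Monsky and G. Washnitzer, \emph{Formal cohomology. I}, Ann. of Math. \textbf{88} (1968), 181--217.

\bibitem[Nag]{Nag} M. Nagata, \emph{A generalization of the imbedding problem of an abstract variety in a complete variety}, J. Math. Kyoto Univ. \textbf{3} (1963), 89--102.

\bibitem[Nay]{Nay} S. Nayak, \emph{Pasting pseudofunctors}, Contemp. Math. \textbf{375} (2005), 195--271.

\bibitem[NS]{NS} S. Nayak and P. Sastry, \emph{Grothendieck duality and transitivity I: Formal schemes}, arXiv:1903.01779.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

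\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
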